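\documentclass[prl,amsmath,amssymb,twocolumn]{revtex4}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand\ket[1]{|#1\rangle}
\newcommand\bra[1]{\langle#1|}
\newcommand\iprod[2]{\langle#1|#2\rangle}
\newcommand\tr{\mathop{\rm tr}\nolimits}
\newcommand\cS{\mathcal{S}}
\newcommand\cH{\mathcal{H}}
\newcommand\bfm{\mathbf{m}}
\newcommand\bfp{\mathbf{p}}

\begin{document}

\title{Perfect Identification among Many Measurement Apparatus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many uses are needed to identify with certainty a projective
measurement from an arbitrarily large finite set. No adaptive scheme tells
apart more than $n+1$ qubit observables in $n$ uses, and for observables at
mutual angles at least $\theta$ the optimal worst-case cost is
$(8\pi/\sqrt3+o(1))\theta^{-2}$. For von Neumann measurements in dimension $d$
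at mutual distances at least $\delta\le1/2$, it is $d^2/\delta^2$ within a
factor $O(\log d)$. For projectors of any rank, $O(d^4/\delta^2)$ uses suffice.
Since $O(d^2/\delta)$ uses suffice with bounded error, certainty forfeits
Heisenberg scaling.
\end{abstract}

\maketitle

Quantum devices can often be told apart without error after finitely many uses,
even when a single use is inconclusive. This holds for unitary
operations~\cite{Aci01}, and Ji, Feng, Duan and Ying proved it for projective
measurements~\cite{JFDY06}. They also identified two qubit observables at Bloch
angle $\theta$ in $\lceil\pi/\theta\rceil$ uses. Perfectly distinguishable pairs
of channels have since been characterized~\cite{DFY09}. Pucha{\l}a
\emph{et al.}~\cite{PPK21} showed that two von Neumann measurements at distance
$\delta$ (half the diamond norm) need exactly
\begin{equation}\label{eq:pair}
  \lceil\pi/(2\arcsin\delta)\rceil
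\end{equation}
uses, adaptive schemes included. A pair is thus identified at the Heisenberg
rate $1/\delta$.

The problem of Ref.~\cite{JFDY06} allows any finite set of candidates, and here
much less is known. One use distinguishes at most as many measurements as there
are outcomes~\cite{SZ14}, and entanglement can help in that
setting~\cite{DBSA21}. For many uses, the general bounds we know of come from
pairs. The closest pair gives the lower bound~\eqref{eq:pair}. A perfect test
for a pair safely eliminates one of its two members, whatever the device is, so
$k-1$ tests identify one of $k$ candidates. For qubits this places the worst-case
cost between the orders $1/\theta$ and $1/\theta^3$. In dimension $d$ the upper
bound is exponential in $d^2$, because $k$ can reach $\delta^{-d(d-1)}$. In this
letter we show that the true exponent of $1/\delta$ is two in every dimension.
We also find the exact constant for qubits and make the dependence on $d$
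polynomial.

Two examples show what is at stake. First take the $n+1$ observables
$\cos\varphi\,\sigma_x+\sin\varphi\,\sigma_y$ with $\varphi$ a multiple of
$2\pi/(n+1)$. As in phase estimation, prepare
$\sum_{j=0}^n\ket{1^j0^{n-j}}\ket j$ and measure the $n$ qubits with the device.
Outcomes $s_1,\ldots,s_n=\pm1$ leave the last register in
$\sum_js_1\cdots s_je^{-ij\varphi}\ket j$. These states are orthogonal for the
$n+1$ values of $\varphi$, so the identification is perfect.

Now spread the candidates over the whole Bloch sphere. With resolution $1/n$,
one might hope to handle about $n^2$ of them. Try measuring one half of each of
$n$ singlets. All outcomes may be equal, and we are then left with $n$ copies of
a qubit state. Such states span only $n+1$ dimensions. We will see that no
choice of probe or feedback avoids this obstruction. We will also see that in
the worst case the singlets are asymptotically optimal, provided that a few pair
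tests finish the job.

In general, let $\cS$ be a set of $k$ projective measurements $M^x=(P^x_m)_m$ on
$\cH=\mathbb C^d$, $d\ge2$. As in the schemes of Refs.~\cite{JFDY06,PPK21}, the
device consumes its input and returns only the label $m$. A scheme may keep a
quantum memory and apply arbitrary outcome-dependent operations between uses.
Let $n(\cS)$ be the least $n$ such that some scheme always names the right $x$
within $n$ uses. We write $D_{stab}$ for half the diamond norm of the difference
of two devices, and call $\cS$ \emph{$\delta$-separated} if all its pairs have
$D_{stab}\ge\delta$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and
$\|\cdot\|_2$.

Measuring all $d$ parts of the antisymmetric state in $\cH^{\otimes d}$ returns
each $m$ exactly $\mathrm{rank}\,P^x_m$ times. At the price of $d$ uses we may
therefore assume that the candidates have common ranks $r_1,r_2,\ldots\ge1$. Von
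Neumann measurements have all $r_m=1$. We write $P^x_m=R^{x\dagger}_mR^x_m$,
where $R^x$ is a unitary matrix and $X_m$ denotes the $m$-th block of rows, of
size $r_m\times d$, of a matrix $X$.

{\em Counting identifiable measurements.\/}---Dimension counts are known to limit
the number of distinguishable oracles and gates~\cite{FGGS99,CDR13}. For qubit
observables, counting polynomials of degree $n$ in the Bloch vector gives only
$k\le(n+1)^2$. The next theorem halves the number of variables.

\begin{theorem}\label{thm:count}
Let $\cS$ have common ranks $r_m$ and put $\nu=\sum_{m<m'}r_mr_{m'}$. If $\cS$
can be identified within $n$ uses, then $k\le\binom{n+\nu}{\nu}$.
\end{theorem}

\begin{proof}
Purify the scheme and pad it to exactly $n$ uses. It then consists of an initial
vector $\psi_\emptyset$, an isometry $A_\bfp$ that prepares the next input after
each outcome string $\bfp$, and a final POVM $(E_{x|\bfm})_x$ on the memory for
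each string $\bfm$ of length $n$. For any $d\times d$ matrix $X$ define
\[
  \psi_{\bfp m}(X)=X_mA_\bfp\,\psi_\bfp(X).
\]
The output spaces $\mathbb C^{r_m}$ of the $X_m$ stay inside the device, and the
scheme never acts on them. Perfect identification means that $E_{x|\bfm}$ fixes
$\psi_\bfm(R^x)$ and annihilates $\psi_\bfm(R^y)$ for $y\ne x$.

Choose a basis of $\cH$ in which all leading principal minors of all $R^y$ are
nonzero. Almost every basis will do. Then $R^y=L^yZ^y$, where $L^y$ is
invertible and block lower triangular, and $Z^y$ is block upper triangular with
identity diagonal blocks. Matrices $Z$ of this form have $\nu$ free entries.

Let $\bfm(y)$ be the lexicographically first string of length $n$ with
$\psi_{\bfm}(R^y)\ne0$. We claim that every prefix $\bfp$ of $\bfm(y)$ satisfies
\begin{equation}\label{eq:prefix}
  \psi_\bfp(R^y)=\Lambda_\bfp\,\psi_\bfp(Z^y),\qquad
  \Lambda_\bfp=\bigotimes_tL^y_{p_tp_t},
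\end{equation}
and that $\psi_{\bfp j}(Z^y)=0$ whenever $j$ is smaller than the letter $m$
following $\bfp$ in $\bfm(y)$. Eq.~\eqref{eq:prefix} is trivial for the empty
prefix. If it holds for $\bfp$, then
\[
  \psi_{\bfp j}(R^y)=\sum_{i\le j}(\Lambda_\bfp\otimes L^y_{ji})\,
  \psi_{\bfp i}(Z^y).
\]
The left side vanishes for $j<m$, since an outcome string of positive
probability has a continuation of positive probability. As
$\Lambda_\bfp\otimes L^y_{jj}$ is invertible, we get $\psi_{\bfp j}(Z^y)=0$ for
$j=1,\ldots,m-1$ in turn. The case $j=m$ is then Eq.~\eqref{eq:prefix} for
$\bfp m$. This proves the claim.

Now consider
\[
  f_x(Z)=\bra{\psi_{\bfm(x)}(Z^x)}E_{x|\bfm(x)}\ket{\psi_{\bfm(x)}(Z)}.
\]
It is a polynomial of degree at most $n$ in the $\nu$ free entries of $Z$, and
does not involve their conjugates. If $\bfm(x)<\bfm(y)$, the claim gives
$f_x(Z^y)=0$. If $\bfm(x)=\bfm(y)=\bfm$, we use Eq.~\eqref{eq:prefix} and the
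fact that $\Lambda_\bfm$ is invertible and commutes with $E_{x|\bfm}$. This
gives $f_x(Z^y)=0$ for $y\ne x$ and $f_x(Z^x)\ne0$. With the candidates ordered
by $\bfm(x)$, the matrix $(f_x(Z^y))$ is therefore triangular with nonzero
diagonal. Hence the $k$ polynomials are linearly independent, in a space of
dimension $\binom{n+\nu}{\nu}$.
\end{proof}

{\em Identifying many qubit observables.\/}---For qubits $\nu=1$. Thus
\emph{every} set of $k$ observables needs at least $k-1$ uses, and our first
example attains this bound for every $k$. We next show that it is also attained
asymptotically by the densest sets on the sphere.

\begin{theorem}\label{thm:qubit}
Let $n^*(\theta)$ be the maximum of $n(\cS)$ over sets of qubit observables
whose Bloch vectors make mutual angles at least $\theta$. Then
\[
  \lim_{\theta\to0}\theta^2n^*(\theta)=8\pi/\sqrt3 .
\]
\end{theorem}

Our schemes first produce a short list that surely contains the device, and then
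run pair tests. The list comes from the following criterion, which is known for
pure states~\cite{JLRS,DGL26}. We say that a block matrix $(G_{xy})$
\emph{lives on} a set $T$ if $G_{xy}=0$ unless $x,y\in T$.

\begin{lemma}\label{lem:list}
Suppose that under candidate $x$ the memory is supported in the range of an
isometry $W_x$, and let $G_{xy}=W_x^\dagger W_y$. If $G=\sum_jG^j$, where
$G^j\ge0$ lives on $T_j$, then there is a measurement whose outcome $j$ implies
$x\in T_j$. Moreover, any Hermitian block matrix $G'$ with $G'_{xx}=\lambda I$
and $\sum_{y\ne x}\|G'_{xy}\|\le\lambda$ for all $x$ is a sum of positive
semidefinite matrices living on sets of size at most two.
\end{lemma}

\begin{proof}
Factor $G^j_{xy}=W_x^{j\dagger}W^j_y$, so that $W^j_x=0$ for $x\notin T_j$. The
map $W_xv\mapsto\bigoplus_jW^j_xv$ preserves inner products and so extends to an
isometry. Apply it and measure $j$. For the second statement, take for each pair
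the matrix with off-diagonal blocks $G'_{xy},G'_{yx}$ and diagonal blocks
$\|G'_{xy}\|I$. These matrices are positive semidefinite, and so is the block
diagonal remainder.
\end{proof}

To reach the sharp constant we need more than small overlaps. For $\alpha\ge0$
and $z,w\in\mathbb C$ let
\[
  K_\alpha(z,w)=\exp\big[\alpha(\bar zw-|z|^2/2-|w|^2/2)\big].
\]
This is a Gram matrix of coherent states, so it is positive semidefinite with
unit diagonal.

\begin{lemma}\label{lem:plane}
For every $\tau>2\pi/\sqrt3$ there is $c>0$ with the following property. If
$\alpha\ge\beta\ge0$, $\alpha+\beta\ge\tau$, and finitely many points
$z_x\in\mathbb C$ have mutual distances at least $1$, then the matrix with
entries $K_\alpha(z_x,z_y)\overline{K_\beta(z_x,z_y)}$ is at least $cI$.
\end{lemma}

\begin{proof}
Write $\tau=\alpha_0+\beta_0$ with $\alpha_0>2\pi/\sqrt3$ and $\beta_0>0$. On
such point sets, the Gaussian matrix $|K_{\beta_0}|^2=e^{-\beta_0|z-w|^2}$ has
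least eigenvalue bounded below by a positive constant depending only on
$\beta_0$~\cite{NW92}.

The same is true of $K_{\alpha_0}$. Otherwise, take finite sets on which its
least eigenvalue tends to zero. A translation only conjugates the matrix by a
diagonal unitary, so we can move these sets apart and unite them into one set
with mutual distances at least $1$. By the optimality of hexagonal
packing~\cite{FT53}, its upper uniform density is at most
$2/\sqrt3<\alpha_0/\pi$. Seip and Wallst\'en~\cite{SW92} proved that a separated
set of upper uniform density below $\alpha_0/\pi$ is interpolating for the Fock
space with weight $e^{-\alpha_0|z|^2}$. Equivalently, $K_{\alpha_0}$ on that set
is bounded below by a positive constant. This is a contradiction.

If $\beta\ge\beta_0$, our matrix is the entrywise product of $|K_{\beta_0}|^2$
and $K_{\alpha-\beta_0}\overline{K_{\beta-\beta_0}}$. Otherwise
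$\alpha\ge\alpha_0$, and it is the entrywise product of $K_{\alpha_0}$ and
$K_{\alpha-\alpha_0}\overline{K_\beta}$. In both cases the second factor is
positive semidefinite with unit diagonal. By Schur's product theorem it
preserves the lower bound $cI$ of the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qubit}]
The sphere holds $(8\pi/\sqrt3+o(1))\theta^{-2}$ points at mutual angles at
least $\theta$~\cite{HW51}, so Theorem~\ref{thm:count} gives the lower bound.

For the upper bound fix $\tau>2\pi/\sqrt3$, and let $c$ be as in
Lemma~\ref{lem:plane}. Measure one half of each of
$n=\lceil4\tau/\theta^2\rceil$ singlets. If $u_x$ is the $+1$ eigenvector of the
device, we retain $n_1$ copies of $u_x$ and $n_2=n-n_1$ copies of
$\sigma_y\bar u_x$ in known positions. The Gram matrix is
\[
  G_{xy}=\iprod{u_x}{u_y}^{n_1}\,\overline{\iprod{u_x}{u_y}}^{\,n_2}.
\]
We decompose it as in Lemma~\ref{lem:list}. Conjugating $G$ if necessary, we may
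assume $n_1\ge n_2$.

Let $\mathcal C$ be a spherical cap of angular radius $\rho\theta$, where
$\rho\ge1$ is a constant to be chosen. Rotate its center to the north pole. Up
to phases, the vectors in $\mathcal C$ are $u_x\propto(1,\theta z_x/2)$, with
$|z_x|\le2\rho$ for small $\theta$. The spherical line element is at most
$\theta|dz|$, so $|z_x-z_y|\ge1$ and the cap holds $O(\rho^2)$ candidates.
Expanding $\ln\iprod{u_x}{u_y}$ gives
\[
  G_{xy}=K_\alpha(z_x,z_y)\overline{K_\beta(z_x,z_y)}+O_{\rho,\tau}(\theta^2)
\]
with $\alpha=n_1\theta^2/4$ and $\beta=n_2\theta^2/4$. Let $G^{\mathcal C}$ be
$G-\frac c2I$ with all rows and columns outside $\mathcal C$ set to zero. By
Lemma~\ref{lem:plane}, $G^{\mathcal C}\ge0$ once $\theta$ is below a threshold
depending only on $\rho$ and $\tau$.

Now choose the cap uniformly at random. Put $p=\Pr[x\in\mathcal C]$ and
$\chi_{xy}=\Pr[y\in\mathcal C\mid x\in\mathcal C]$. Then
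\[
  G=p^{-1}\,\mathbb E\,G^{\mathcal C}+G',
\]
where $G'_{xx}=c/2$ and $G'_{xy}=(1-\chi_{xy})G_{xy}$ for $x\ne y$. The
expectation is a finite sum. Let $s_{xy}\theta$ be the angle between $x$ and
$y$. Shrinking the radius of a cap by a factor $t\le1$ retains at least a
fraction $t^2$ of its area. Hence $1-\chi_{xy}\le2s_{xy}/\rho$, and at most
$(2s+1)^2$ candidates $y$ have $s_{xy}\le s$. Also
$|G_{xy}|=\cos^n(s_{xy}\theta/2)\le e^{-\tau s_{xy}^2/2}$. Therefore
\[
  \sum_{y\ne x}|G'_{xy}|\le\frac2\rho\sum_{s=1}^\infty
  (2s+3)^2(s+1)e^{-\tau s^2/2}.
\]
Choose $\rho$, depending only on $\tau$, to make this at most $c/2$.

Lemma~\ref{lem:list} now gives, whatever the outcomes were, a list of
$O(\rho^2)$ candidates that contains the device. Pair tests finish in
$O(\rho^2/\theta)$ uses. Thus $\limsup\theta^2n^*(\theta)\le4\tau$, and we let
$\tau$ decrease to $2\pi/\sqrt3$.
\end{proof}

{\em Identifying many projective measurements.\/}---We turn to arbitrary
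dimension. Below, $C$ denotes absolute constants.

\begin{theorem}\label{thm:general}
Let $d\ge2$ and $0<\delta\le1$.

(i) Some $\delta$-separated set of von Neumann measurements has
$n(\cS)\ge\binom d2\big(\frac1{e\delta^2}-1\big)$.

(ii) Every $\delta$-separated set of von Neumann measurements has
$n(\cS)\le Cd^2\ln d/\delta^2$.

(iii) Every $\delta$-separated set of projective measurements has
$n(\cS)\le Cd^4/\delta^2$.
\end{theorem}

\begin{proof}[Proof of (i)]
Here $\nu=\binom d2$. Let $u_1,\ldots,u_d$ be a Haar random basis and put
$\epsilon_a=1-|\iprod a{u_a}|^2$. Given its predecessors, $u_a$ is uniform in a
subspace of dimension $d-a+1$, so
\begin{equation}\label{eq:haar}
  \Pr[\epsilon_a\le t\mid u_1,\ldots,u_{a-1}]\le t^{d-a}.
\end{equation}
Two measurements satisfy $D_{stab}\ge\|P_a-Q_a\|$ for each $a$. For our basis
and the computational one, this norm is $\sqrt{\epsilon_a}$. A ball of radius
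$\delta$ thus has measure at most $\delta^{2\nu}$, and a maximal
$\delta$-separated set has $k\ge\delta^{-2\nu}$. Theorem~\ref{thm:count} gives
$k\le[e(n+\nu)/\nu]^\nu$, and (i) follows.
\end{proof}

The upper bounds need an estimate for sums of overlaps that does not depend on
$k$. Fix $x$ and consider the correlation unitaries $U^y=R^xR^{y\dagger}$. We
are free to multiply each $R^y_m$ on the left by a unitary, and we do so to make
the diagonal blocks $U^y_{mm}$ positive semidefinite, with $U^x=I$. Since
$(1-s)^2\le1-s^2$ on $[0,1]$, unitarity gives
\begin{equation}\label{eq:diag}
  \sum_m\|U^y_{mm}-I\|_2^2\le\sum_{m\ne m'}\|U^y_{mm'}\|_2^2 .
\end{equation}
The next proof borrows the Gaussian shift argument behind the dual Sudakov
inequality~\cite{LT91}.

\begin{lemma}\label{lem:sum}
There is an absolute constant $c_0>0$ such that the following holds. Let $\cS$
be $\delta$-separated, and let $Q(X)=\sum_{a,b}v_{ab}|X_{ab}|^2$, where
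$v_{ab}=v_{ba}>0$ and
\[
  \max_a\sum_bv_{ab}^{-1}+\ln d\,\max_{a,b}v_{ab}^{-1}\le c_0\delta^2 .
\]
Then $\sum_{y\ne x}e^{-Q(U^y-I)}\le1/2$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a random complex matrix with density proportional to $e^{-Q}$. A
real $d\times d$ matrix with independent centered Gaussian entries has expected
norm at most $C(\sigma+\sigma_*\sqrt{\ln d})$, where $\sigma^2$ is the largest
row or column sum of the variances and $\sigma_*^2$ is the largest
variance~\cite{BH16}. Applied to the real and imaginary parts, this gives
$\mathbb E\|\Gamma\|\le\delta/6$ for small $c_0$. So the ball
$\mathcal B=\{X:\|X\|<\delta/2\}$ has probability at least $2/3$. Since
$\mathcal B=-\mathcal B$ and
\[
  \tfrac12\big(e^{-Q(X+H)}+e^{-Q(X-H)}\big)\ge e^{-Q(X)-Q(H)},
\]
the translate $H+\mathcal B$ has probability at least $\frac23e^{-Q(H)}$.

Device $y$ is a fixed measurement preceded by $R^y$. Hence
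$\|U^y-U^{y'}\|=\|R^y-R^{y'}\|\ge\delta$ for $y\ne y'$, and the translates of
$\mathcal B$ by the $U^y-I$ are disjoint. This gives
$\sum_ye^{-Q(U^y-I)}\le3/2$, where the term $y=x$ equals $1$.
\end{proof}

Maximally entangled probes no longer suffice, because the device may return the
same label every time. For von Neumann measurements we use the antisymmetric
state instead. In one \emph{round} we measure its parts one by one and stop
after at most $d-1$ of them. The labels that appear are distinct. If they form
the set $J$, we keep $\bigwedge_{a\notin J}u^x_a$, where $(u^x_a)$ is the basis
of the device. The round \emph{splits} labels $a,b$ if exactly one of them lies
in $J$. Let $w_{ab}$ count the rounds that split $a,b$. We cannot control the
order of the labels, but we can choose when to stop. We do this with a
pessimistic estimator~\cite{Rag88}.

\begin{lemma}\label{lem:stop}
There is a stopping rule such that, after $T\ge48d\ln d$ rounds and for all
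outcomes, the $\ell$-th smallest of the numbers $(w_{ab})_{b\ne a}$ is at least
$T\ell/(16d)$, for all $a$ and $\ell$.
\end{lemma}

\begin{proof}
For a nonempty set $B$ of labels other than $a$, let $X_{a,B}$ be the current
mean of $w_{ab}$ over $b\in B$. After $t$ rounds put
\[
  \Psi_t=\sum_{a,B}d^{-2|B|}\exp\Big(\frac{t|B|}{8d}-X_{a,B}\Big).
\]
Initially $\Psi_0\le d(e^{1/d}-1)\le2$.

Fix any order of the $d$ labels, and suppose that we stopped after a number of
steps uniform in $\{0,\ldots,d-1\}$. Labels $i$ positions apart are split with
probability $i/d$, and at most two labels lie at each distance from $a$. So the
increment $\xi\in[0,1]$ of $X_{a,B}$ has mean at least $|B|/(4d)$. Since
$e^{-\xi}\le1-\xi/2$, the mean of $\Psi_{t+1}$ is at most $\Psi_t$.

Every order therefore contains a stopping point with $\Psi_{t+1}\le\Psi_t$.
Whether the present step is such a point depends only on the labels already
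seen, and we stop at the first one. Then $\Psi_T\le2$, which gives
\[
  X_{a,B}\ge|B|\Big(\frac T{8d}-3\ln d\Big)\ge\frac{T|B|}{16d}.
\]
Take for $B$ the $\ell$ labels with smallest $w_{ab}$.
\end{proof}

\begin{proof}[Proof of (ii)]
Run $T$ rounds with this rule. In a round with set $J$, the overlap between
candidates $x$ and $y$ is the principal minor of $U=U^y$ on the complement of
$J$. If that submatrix has singular values $s_i$, then
$\prod s_i\le\exp[-\frac12\sum(1-s_i^2)]$. By unitarity,
\[
  \sum_i(1-s_i^2)=\sum_{a\in J,\,b\notin J}|U_{ab}|^2
  =\sum_{a\notin J,\,b\in J}|U_{ab}|^2 .
\]
Put $\kappa=T/(128d)$, $v_{aa}=\kappa$, and $v_{ab}=w_{ab}/8\ge\kappa$ for
$a\ne b$. Multiplying over the rounds and using Eq.~\eqref{eq:diag}, we get
\begin{equation}\label{eq:overlap}
  |G_{xy}|\le e^{-\frac14\sum_{a\ne b}w_{ab}|U_{ab}|^2}\le e^{-Q(U^y-I)} .
\end{equation}
By Lemma~\ref{lem:stop}, the $j$-th smallest entry in each row of $v$ is at
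least $\kappa j/2$. Thus $\sum_bv_{ab}^{-1}\le2(1+\ln d)/\kappa$, and
Lemma~\ref{lem:sum} applies to every $x$ for some $T=O(d\ln d/\delta^2)$.
Lemma~\ref{lem:list} leaves at most two candidates. By Eq.~\eqref{eq:pair}, the
total cost is at most $(d-1)T+O(1/\delta)$.
\end{proof}

For higher ranks the retained states are mixed, and their supports may intersect
for different candidates. We remove this difficulty by making the device
simulate a better behaved measurement. Fix $M^0=(P^0_m)$ with the common ranks,
and write the projectors of the device as $gP^0_mg^\dagger$ with $g$ unitary.
Let $\mathsf H$ be the group of unitaries commuting with all $P^0_m$. The next
lemma is a variant of the fact that access to a dilation does not help parallel
tests~\cite{CGO26}. We prove it directly, in the manner of operator algebra
error correction~\cite{BKK07}.

\begin{lemma}\label{lem:sim}
Let $(E_j)$ be a POVM on $\cH^{\otimes n}$ and an ancilla that commutes with
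$h^{\otimes n}$ for all $h\in\mathsf H$. Then
$(g^{\otimes n}E_jg^{\dagger\otimes n})$ can be measured with $n$ uses, by a
procedure independent of $g$.
\end{lemma}

\begin{proof}
Prepare a uniform superposition of permutations $\ket\sigma$, permute the $n$
inputs accordingly, and measure them with the device. The Kraus operators are
$F_ig^{\dagger\otimes n}$, where
\[
  F_i=(n!)^{-1/2}\sum_\sigma\ket{\sigma,\bfm_i}\bra i\,\sigma .
\]
Here $i$ runs over strings of basis vectors adapted to $M^0$, and $\bfm_i$ is
the outcome string of $i$. The product $F_i^\dagger F_{i'}$ is either zero or a
symmetrized tensor product of block diagonal matrices. By polarization, it is a
linear combination of powers $b^{\otimes n}$ with $b$ block diagonal. The
polynomial identity $[E_j,b^{\otimes n}]=0$ holds on $\mathsf H$, and hence for
all such $b$. So $F_i^\dagger F_{i'}$ commutes with $\sqrt{E_j}$, and the map
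\[
  F_i\ket\psi\mapsto\sum_jF_i\sqrt{E_j}\ket\psi\otimes\ket j
\]
preserves inner products. Extend it to an isometry, apply it, and read $j$. On
input $\psi$ the probability of $j$ is
$\|\sqrt{E_j}\,g^{\dagger\otimes n}\psi\|^2$, as required.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\mathcal F$ be the fermionic Fock space over the $d\times d$ matrices with
the Hilbert--Schmidt inner product, a representation studied by
Kostant~\cite{Kos97}. For Hermitian $Y$, let $\gamma(Y)$ be the sum of the
creation and annihilation operators of the mode $Y$. It is traceless, and
\begin{equation}\label{eq:car}
  \gamma(Y)\gamma(Y')+\gamma(Y')\gamma(Y)=2\tr(YY')\,I .
\end{equation}
Conjugation by $g$ induces a unitary $\Omega(g)$ on $\mathcal F$ with
$\Omega(g)\gamma(Y)\Omega(g)^\dagger=\gamma(gYg^\dagger)$. The weights of
$\Omega$ are sums of distinct vectors $e_a-e_b$, so their coordinates are at
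least $1-d$ and add up to zero. The weights of $\det(g)^{d-1}\Omega(g)$ thus
have nonnegative coordinates adding up to $d(d-1)$. By Schur--Weyl duality, this
representation embeds in $g^{\otimes d(d-1)}\otimes I$ for a suitable ancilla.

Given signs $s_m=\pm1$, put $Y_x=d^{-1/2}\sum_ms_mP^x_m$. Then
$E^x_\pm=(I\pm\gamma(Y_x))/2$ are projectors of rank $\frac12\dim\mathcal F$.
For $M^0$ they commute with $\Omega(\mathsf H)$, so Lemma~\ref{lem:sim} measures
$(E^x_\pm)$ with $d(d-1)$ uses. Eq.~\eqref{eq:car} gives
$E^x_\pm E^y_\pm E^x_\pm=\frac12(1+\tr Y_xY_y)E^x_\pm$, and so
\[
  \|E^x_\pm E^y_\pm\|^2=1-\frac1d\sum_{s_m\ne s_{m'}}\|U^y_{mm'}\|_2^2 .
\]

Take a Hadamard matrix of order $q$ with $d\le q<2d$, and give each label its
own column. Perform $T$ such measurements on separate systems, where $T$ is a
multiple of $q$ and each row supplies the signs equally often. Any two labels
then receive opposite signs $T/2$ times. Let $\Pi^x$ be the projector of this
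joint measurement for a given outcome string. By Eq.~\eqref{eq:diag},
\[
  \|\Pi^x\Pi^y\|\le\exp\Big(-\frac T{8d}\|U^y-I\|_2^2\Big).
\]
Lemma~\ref{lem:sum} with $v_{ab}=T/(8d)$ gives
$\sum_{y\ne x}\|\Pi^x\Pi^y\|\le1/2$ for some $T=O(d^2/\delta^2)$. Apply the
joint measurement to one half of a maximally entangled state. The other half is
supported on $\overline{\Pi^x}$, so Lemma~\ref{lem:list} leaves at most two
candidates.

We finish with the M--U--M scheme and Lemma~1 of Ref.~\cite{JFDY06}. They
identify one of two projective measurements in two uses if corresponding
projectors $P,P'$ have $\|PP'\|\le1/\sqrt2$ and a common rank of at most a third
of the dimension. Our joint measurements qualify, since $\|\Pi^x\Pi^y\|\le1/2$
and each rank is a fraction $2^{-T}\le1/4$ of the dimension. The total cost is
at most $d+3Td(d-1)$.
\end{proof}

{\em Distance measures and the price of certainty.\/}---The logarithm in
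Theorem~\ref{thm:general}(ii) can be removed if the candidates differ on
average, and not just on the best probe. For $M=(P_m)$ and $N=(Q_m)$ define
\[
  \Delta(M,N)^2=1-\frac1d\sum_m\tr P_mQ_m .
\]
This is the probability that ideal measurements of $M$ and then $N$ disagree on
the maximally mixed state. For von Neumann measurements, $\Delta^2$ is the mean
of $\|P_m-Q_m\|^2$, so $\Delta\le D_{stab}$.

\begin{theorem}\label{thm:average}
The maximum of $n(\cS)$ over sets of von Neumann measurements with mutual
distances $\Delta\ge\delta$ lies between
$\binom d2\big(\frac1{2e^2\delta^2}-1\big)$ and $Cd^2(\delta^{-2}+\ln d)$. In
particular, it is $\Theta(d^2/\delta^2)$ for
$\delta\le\min\{1/4,(\ln d)^{-1/2}\}$.
\end{theorem}

\begin{proof}
Let $\lambda=(d-1)/(2\delta^2)$. By Eq.~\eqref{eq:haar}, the conditional mean of
$e^{-\lambda\epsilon_a}$ is at most $(d-a)!/\lambda^{d-a}\le(2\delta^2)^{d-a}$.
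Markov's inequality gives $\Pr[\sum_a\epsilon_a<d\delta^2]\le(2e\delta^2)^\nu$.
The lower bound now follows as in Theorem~\ref{thm:general}(i).

For the upper bound, use the scheme of Theorem~\ref{thm:general}(ii) with
$T\ge48d\ln d$ and $\kappa\ge258/\delta^2$. The matrices
$H^y=(U^y-I)/(\delta\sqrt d)$ are at mutual Hilbert--Schmidt distances at least
$1$, because $\|u-u'\|^2\ge1-|\iprod u{u'}|^2$ for unit vectors. Index the
entries of row $a$ by $j=1,\ldots,d$ in order of increasing $v_{ab}$, and put
$V(H)=\sum_{a,j}j|H_{a,j}|^2$. Then $V(H^y)\ge1$ for $y\ne x$, and
Eq.~\eqref{eq:overlap} gives $|G_{xy}|\le e^{-129dV(H^y)}$.

We count the $y$ with $V(H^y)\le t$, for an integer $t\ge1$. Deleting the
entries with $j>16t$ moves each such matrix by at most $1/4$. In the remaining
coordinates, the open balls of radius $1/4$ around them are disjoint and lie in
the ellipsoid $V\le4t$. Comparing volumes, their number is at most
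\[
  \prod_{j\le\min\{d,16t\}}(64t/j)^d\le e^{64td}.
\]
Hence $\sum_{y\ne x}|G_{xy}|\le\sum_{t\ge1}e^{64(t+1)d-129td}<1$.
Lemma~\ref{lem:list} and Eq.~\eqref{eq:pair} complete the identification.
\end{proof}

The exponent two in these theorems is due to the demand for certainty. He, Li
and Yang~\cite{HLY26} estimate an unknown unitary within $\varepsilon$ in
diamond norm, with probability $2/3$, from $O(d^2/\varepsilon)$ parallel uses.
Take $\varepsilon=\delta/2$, and convert their estimate $\hat U$ into the
candidate nearest to the measurement $M^0$ preceded by $\hat U$. Average the
resulting POVM over $\mathsf H$, and measure it on their probe by
Lemma~\ref{lem:sim}. This reproduces their protocol for the unitary $hg^\dagger$
with random $h\in\mathsf H$. Since $M^0$ preceded by $hg^\dagger$ is the device,
any $\delta$-separated set is identified with probability at least $2/3$ in
$O(d^2/\delta)$ uses. By Theorem~\ref{thm:general}(i), certainty can cost a
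further factor of order $1/\delta$, although for a pair it costs only a constant
factor.

In conclusion, the worst-case cost of perfectly identifying a projective
measurement from a finite set grows as the inverse square of the separation in
every fixed dimension. For qubits we have found its exact leading constant, and
the exact number of observables that $n$ uses can resolve. Two gaps in the
dependence on $d$ remain for the distance $D_{stab}$: a factor $\log d$ for von
Neumann measurements, and a factor $d^2$ for arbitrary ranks. Our lower bounds
do not cover devices that also return the post-measurement state.

\end{document}
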